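\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ang}[1]{\langle#1\rangle}

\title{The Optimal Sobolev Order for the Wavefront Set\\ of the Causal Propagator in Finite Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_G$ be the kernel of the Klein-Gordon causal propagator on a four-dimensional globally hyperbolic spacetime of class $C^\tau$, $\tau\ge1$, and let $C$ be the null geodesic relation. We prove that $WF'^s(K_G)\subset C$ for all $s<s_\tau$, where
$$s_\tau=\tau-1\quad(\tau\ge2),\qquad s_\tau=\tau-\frac12-\frac{2}{2+\tau}\quad(1\le\tau\le2),$$
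and that $s_\tau$ cannot be increased for any $\tau\ge1$. We also show that $K_G\in H^{-\frac12-\epsilon}_{loc}$. If null geodesics do not branch, in particular for $C^{1,1}$ metrics, then $WF'^s(K_G)=C$ for $-\frac12\le s<s_\tau$. The main tool is a Hilbert-Schmidt estimate for products of waves on a rough background.
\end{abstract}

\tableofcontents

\section{Introduction}

In algebraic quantum field theory the commutator of the free scalar field is given by the causal propagator $G$ of the Klein-Gordon operator. It fixes the antisymmetric part of every two-point function. Microlocal conditions on states, such as the Hadamard condition \cite{rad} or its finite order version for adiabatic states \cite{JS}, therefore depend on knowing the singularities of the kernel $K_G$. For a smooth metric these are described by the set
\begin{equation}\label{C}
C=\{(x,\xi,y,\eta)\in T^*(M\times M)\setminus0;\ (x,\xi),(y,\eta)\text{ lie on a common null bicharacteristic}\}.
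\end{equation}
A metric of finite regularity scatters waves off their geodesics and creates further, weaker singularities. The problem is to find the Sobolev order at which they first appear.

Sanchez Sanchez and Schrohe \cite{SS} proved for $C^\tau$ metrics in dimension four that $WF'^s(K_G)\subset C$ if $\tau>2$ and $s<\tau-2$, with equality if $\tau>4$ and $-\frac12\le s<\tau-2$. For ultrastatic spacetimes with compact slices they reached $s<\tau-\frac32$, including the $C^{1,1}$ case; see also \cite{SS2}. They showed that $K_G\in H_{loc}^{-1-\epsilon}$ in general and $K_G\in H^{-\frac12-\epsilon}_{loc}$ in the ultrastatic case. Their proofs use Taylor's theorem on propagation of singularities \cite{tools}, which has been sharpened by Smith \cite{smith14} and Rozendaal \cite{roz}. These theorems gain at most $\tau-1$ derivatives over the a priori regularity of a solution. Even starting from $H^{-\frac12-\epsilon}_{loc}$ they do not lead beyond $s=\tau-\frac32$.

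We determine the optimal order. Put
\begin{equation}\label{stau}
\sigma=\min(\tau,2),\qquad \gamma=\frac{2-\sigma}{2(2+\sigma)},\qquad s_\tau=\tau-1-\gamma .
\end{equation}
Thus $s_\tau=\tau-1$ for $\tau\ge2$, and $s_1=-\frac16$. In the first two theorems $(M,g)$ is a four-dimensional globally hyperbolic spacetime of class $C^\tau$, $\tau\ge1$. For integers $\tau\ge2$ the class $C^{\tau-1,1}$ is sufficient.

\begin{Theorem}\label{upper}
$WF'^s(K_G)\subset C$ for every $s<s_\tau$.
\end{Theorem}

\begin{Theorem}\label{lower}
$K_G\in H_{loc}^{-\frac12-\epsilon}(M\times M)$ for every $\epsilon>0$. For each null covector $(y,\eta)$ and each $t_1\in\R$ there is a point $(x,\xi,y,\eta)\in C\cap WF'^{-\frac12}(K_G)$ with $t(x)=t_1$. If null bicharacteristics are determined by their initial data, as is the case for $C^{1,1}$ metrics, then
$$WF'^s(K_G)=C\qquad\text{for }-\tfrac12\le s<s_\tau .$$
\end{Theorem}

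\begin{Theorem}\label{sharp}
For every $\tau\ge1$ there is a four-dimensional globally hyperbolic spacetime of class $C^\tau$ such that $WF'^s(K_G)\not\subset C$ for all $s>s_\tau$. If $\tau>2$ is not an integer, the inclusion fails in this example also for $s=s_\tau$.
\end{Theorem}

The range $\tau\ge1$ is the natural one. For $\tau<1$ the geodesic equation has no classical meaning, and the Cauchy problem can be ill-posed \cite{CDS}. For non-integer $\tau>2$ the theorems give the exact set of admissible $s$. For the other values of $\tau$ we do not decide the single case $s=s_\tau$.

The gain over $\tau-\frac32$ comes from averaging. A perturbation of the metric of frequency $\lambda$ and size $\lambda^{-\tau}$ can scatter a fraction $\lambda^{1-\tau}$ of the amplitude of a wave, but only if the wave is in resonance with it. Sobolev norms of a kernel are Hilbert-Schmidt norms, and most waves are not in resonance. Proposition \ref{key} makes this precise. For $\tau<2$ the metric can contain many thin waveguides, which bring more waves into resonance. This accounts for the loss $\gamma$.

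Proposition \ref{key} is a Hilbert-Schmidt version, for rough metrics, of the bilinear $L^2$ estimates of Klainerman and Machedon \cite{KM93,FK}. Estimates of this form for the flat Schr\"odinger equation appear in \cite{KM08}, and bilinear estimates for rough metrics in \cite{tat03,ST}. We use the wave packet methods of Smith \cite{smith98} and of Koch, Marzuola, Metcalfe and Tataru \cite{KT,MMT}, together with the frequency dependent time intervals of \cite{tat02}. Waveguides were used by Smith, Sogge and Tataru \cite{SmSo,SmTa} to disprove Strichartz estimates below $C^2$.

\subsection{The Smooth Setting}

Let $g$ have signature $(+,-,-,-)$ and let $P=\square_g+m^2$, $m>0$. On a smooth globally hyperbolic spacetime $P$ has unique Green operators $G^\pm$ with $\supp G^\pm f\subset J^\pm(\supp f)$, see \cite{bgp}. The causal propagator is $G=G^+-G^-$, and its kernel is the real antisymmetric distribution $K_G$ with
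$$Gf(x)=\int K_G(x,y)f(y)\,dV_g(y).$$
We write $(x,\xi,y,\eta)\in WF'^s(K_G)$ if $K_G$ is not microlocally in $H^s$ at $(x,\xi,y,-\eta)$. By \cite[Theorem 6.5.3]{DH}, $K_G$ is a Lagrangian distribution of order $-\frac32$ with non-vanishing symbol. In dimension four $WF'^s(K_G)$ is therefore empty for $s<-\frac12$ and equal to $C$ for $s\ge-\frac12$.

\section{The Non-smooth Setting}

Let $g\in C^\tau$, $\tau\ge1$. We write $M=\R\times\Sigma$ and $x=(t,x')$, where $dt$ is timelike and the slices are Cauchy surfaces \cite{saemann,BS}. The splitting need not be orthogonal. Fix a smooth density $dt\,d\Sigma$ and write $dV_g=\varrho\,dt\,d\Sigma$. We use only charts in which $dt\,d\Sigma=dx$. The operator
$$L=\varrho P=\partial_\alpha a^{\alpha\beta}\partial_\beta+m^2\varrho,\qquad a^{\alpha\beta}=\varrho g^{\alpha\beta},$$
is symmetric. Put $p=a^{\alpha\beta}\xi_\alpha\xi_\beta$. A null bicharacteristic is an integral curve of the continuous vector field $H_p$ in $\{p=0,\ \xi\ne0\}$. It can be parametrised by $t$, and then $|\dot\xi|\lesssim|\xi|$ locally. Hence it extends to all times, and $|\xi|\sim|\eta|$ on $C$ over compact sets. By the Arzel\`a-Ascoli theorem $C$ is closed in $T^*(M\times M)\setminus0$.

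We recall the classical energy theory for Lipschitz coefficients; see \cite[Section 6.3]{H97} for the energy inequality and \cite{green} for Green operators of rough metrics. For compactly supported $f\in L^2$ the equation $Lu=f$ has a unique solution $u=E^\pm f\in H^1_{loc}$ that vanishes for $\pm t\ll0$. It is supported in $J^\pm(\supp f)$, and $(E^\pm)^*=E^\mp$. On compact sets,
\begin{equation}\label{energy}
\|E^\pm f\|_{L^\infty_tL^2}+\|\nabla_{t,x'}E^\pm f\|_{L^\infty_tL^2}\lesssim\|f\|_{L^1_tL^2}.
\end{equation}
The constant depends only on the Lipschitz norm and the hyperbolicity constants of $a$ and on $\sup|m^2\varrho|$. Duality and the embedding $H^1_{loc}(\Sigma)\subset L^6_{loc}(\Sigma)$ give
\begin{equation}\label{dual}
\|E^\pm f\|_{L^2}\lesssim\|f\|_{H^{-1}},\qquad \|E^\pm f\|_{L^\infty_tL^2}\lesssim\|f\|_{L^1_tL^{6/5}}.
\end{equation}
We have $G^\pm=E^\pm\varrho$, so $K_G$ is the kernel of $E=E^+-E^-$ with respect to $dt\,d\Sigma$.

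In proving Theorems \ref{upper} and \ref{lower} we may assume that $\Sigma$ is closed and that $g$ is independent of $t$ for large $|t|$. Indeed, let $Z$ be a compact subset of a slab $|t|\le t_0$. The part of $J^+(Z)\cup J^-(Z)$ in this slab lies over the interior of a compact domain $\Sigma'\subset\Sigma$ with smooth boundary. Extend lapse, shift and spatial metric to the double of $\Sigma'$, and freeze them for large $|t|$. Neither $K_G$ nor $C$ changes over $Z\times Z$.

For $0<h\le1$, a \emph{microlocal cutoff} is an operator $B=\chi\,b(hD)$, where $\chi\in C_c^\infty$ is real and supported in a chart, and $b\in C_c^\infty(\R^4)$. We put $\Gamma(B)=\supp\chi\times\supp b$.

\begin{Lemma}\label{criterion}
Let $B_j=\chi_jb_j(hD)$, $j=1,2$, be microlocal cutoffs with $0\notin\supp b_2$.

{\rm(a)} If $\|B_1^*EB_2\|_\HS\lesssim h^{s'}$ and $s<s'$, then $WF'^s(K_G)$ contains no point with $\chi_1(x)b_1(\xi)\chi_2(y)b_2(\eta)\ne0$.

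{\rm(b)} If $\Gamma(B_1)\times\Gamma(B_2)$ does not meet $WF'^s(K_G)$, then
$$\|B_1^*EB_2\|_\HS\lesssim h^s\qquad\text{and}\qquad\int_0^1h^{-2s-1}\|B_1^*EB_2\|^2_\HS\,dh<\infty.$$
The same holds for $E^+$ and its kernel.
\end{Lemma}

\begin{proof}
By Plancherel's theorem, $\|B_1^*EB_2\|_\HS^2$ is a constant multiple of
$$\int|b_1(h\xi)b_2(h\eta)|^2\,\big|\mathcal F\big((\chi_1\otimes\chi_2)K_G\big)(\xi,-\eta)\big|^2\,d\xi\,d\eta .$$
On the support of the integrand $|(\xi,\eta)|\sim h^{-1}$. Integration against $h^{-2s-1}dh$ gives the conic integral that defines microlocal $H^s$ regularity.
\end{proof}

\section{Symbol Smoothing and Propagation of Singularities}

\subsection{Symbol Smoothing}\label{smoothing}

Cover $M$ by charts in which $a$ is, up to a positive constant factor, uniformly close to $a_0=\mathrm{diag}(1,-1,-1,-1)$. We take the cover locally finite and uniform for large $|t|$, with a subordinate partition of unity $\{\chi_i\}$. Choose a real $\varphi\in C_c^\infty(\R^4)$ with $\hat\varphi(\xi)=1+O(|\xi|^N)$ for an integer $N>\tau+2$. Fix $0<\delta<1$, and put $\varphi_h=h^{-4\delta}\varphi(h^{-\delta}\cdot)$ and
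$$a_h=\sum_i\varphi_h*(\chi_ia),\qquad \varrho_h=\sum_i\varphi_h*(\chi_i\varrho).$$
Each convolution is taken in its own chart. Then $a_h\to a$ in $C^1$, and
\begin{equation}\label{ah}
|a-a_h|+|\varrho-\varrho_h|\lesssim h^{\delta\tau},\qquad |\partial^\alpha a_h|+|\partial^\alpha\varrho_h|\lesssim h^{-\delta(|\alpha|-1)}\quad(|\alpha|\ge1).
\end{equation}
Let $L_h,p_h,E_h^\pm,E_h$ be the objects associated with $a_h$ and $\varrho_h$. They satisfy \eqref{energy} and \eqref{dual} uniformly for small $h$.

We use the semiclassical Weyl calculus for the class $S_\delta$ of symbols with $|\partial_x^\alpha\partial_\xi^\beta q|\lesssim h^{-\delta|\alpha|}$, see \cite[Chapter 18]{H3}. Successive terms in the composition formula gain a factor $h^{1-\delta}$. Let $v=v_h$ be a family that is $O(h^{-k})$ in $L^2_{loc}$ for some $k$. A point of $T^*M$ lies outside $WF_h(v)$ if $q^w(x,hD)v=O(h^\infty)$ for some $q\in C_c^\infty$ that does not vanish there.

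\subsection{Propagation of Singularities}

The next lemma is a semiclassical form of propagation along a continuous Hamilton field, compare \cite[Theorem 11.3.4]{H97} and \cite{roz}. Its proof ends with the invariance argument of Bony \cite{bony}.

\begin{Lemma}\label{prop}
Let $W=WF_h(v)$ and $W_0=WF_h(L_hv)$. Then $p=0$ on $W\setminus W_0$. Through each point of $W\setminus W_0$ with $\xi\ne0$ there is a null bicharacteristic that stays in $W$, in each time direction, until it meets $W_0$.
\end{Lemma}

\begin{proof}
The first claim follows from the elliptic parametrix in $S_\delta$. For the second we work in a chart. We first show that if $z_0\in W\setminus W_0$ and $\psi$ is smooth, then
\begin{equation}\label{tangent}
\psi(z_0)=0\ \text{ and }\ \psi\le0\text{ on }W\text{ near }z_0\quad\Longrightarrow\quad H_p\psi(z_0)=0.
\end{equation}
Suppose that $H_p\psi(z_0)\ne0$. Subtracting $|z-z_0|^2$, we may assume that $\psi\le-|z-z_0|^2$ on $W$ near $z_0$. Let $D$ be a ball of small radius $2r$ about $z_0$, with $\overline D\cap W_0=\emptyset$, on which $\pm H_{p_h}\psi\ge c>0$ for small $h$. Take $\chi\in C_c^\infty(D)$ with $\chi=1$ near $\{|z-z_0|\le r\}$. Let $\vartheta(s)=0$ for $s\le0$ and $\vartheta'(s)=e^{-1/s}$ for $s>0$. For $0<\kappa<r^2$ put $q=\chi^2\vartheta(\psi+\kappa)$. Then
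$$H_{p_h}q=\pm e^2+\vartheta(\psi+\kappa)H_{p_h}\chi^2,\qquad e=\chi\big(\vartheta'(\psi+\kappa)|H_{p_h}\psi|\big)^{1/2}\in S_\delta,$$
and the last term in $H_{p_h}q$ is supported outside $W$. Since $L_h$ is symmetric, $\ang{[L_h,q^w]v,v}=O(h^\infty)$. By \eqref{ah}, $-ih[L_h,q^w]$ has the symbol $H_{p_h}q$ modulo $h^{1-\delta}S_\delta$. Hence
$$\|e^wv\|^2\le h^{1-\delta}|\ang{q_1^wv,v}|+O(h^\infty)$$
with some $q_1\in S_\delta$ supported in $\supp q$.

Let $O=D\cap\{\psi>-r^2\}$, so that $\supp q\subset O$. Each point of $O\cap W$ is an elliptic point of $e$ for a suitable $\kappa$. So if $v=O(h^k)$ microlocally on $O$, then $v=O(h^{k+(1-\delta)/2})$ microlocally on $O$. Iteration gives $z_0\notin W$. This contradiction proves \eqref{tangent}.

Now start at $z_0\in W\setminus W_0$ and put $z_{k+1}=z_k\pm\Delta H_p(\bar z_k)$, where $\Delta>0$ is small and $\bar z_k$ is a point of $W$ nearest to $z_k$. Apply \eqref{tangent} at $\bar z_k$ to $\psi(z)=|z_k-\bar z_k|^2-|z-z_k|^2$. It gives $H_p(\bar z_k)\perp z_k-\bar z_k$, and therefore
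$$\mathrm{dist}(z_{k+1},W)^2\le\mathrm{dist}(z_k,W)^2+O(\Delta^2).$$
For $k\Delta$ small the polygon thus stays within $O(\Delta^{1/2})$ of $W$. As $\Delta\to0$, a subsequence converges to an integral curve of $H_p$ in $W$. Since $W$ is closed, this curve can be continued as long as it avoids $W_0$.
\end{proof}

\begin{Corollary}\label{smoothprop}
Let $B=\chi b(hD)$ be a microlocal cutoff with $0\notin\supp b$.

{\rm(a)} Let $B_1$ be a microlocal cutoff such that $\Gamma(B_1)\times\Gamma(B)$ does not meet $C$. Assume that $\Gamma(B_1)\cap\Gamma(B)=\emptyset$, or that $p\ne0$ on $\Gamma(B_1)$. Then $\|B_1^*E_hB\|_\HS=O(h^\infty)$.

{\rm(b)} For each cutoff function $\chi_1$ in a chart there is a $b_1\in C_c^\infty(\R^4\setminus0)$ such that $(1-b_1(hD))\chi_1E_h^\pm B$ is $O(h^\infty)$ as a Hilbert-Schmidt operator from $L^2$ to $H^1$.
\end{Corollary}

\begin{proof}
It suffices to estimate operator norms. Indeed, $\|B\|_\HS\lesssim h^{-2}$, and $\|B-\tilde BB\|_\HS=O(h^\infty)$ for a slightly larger cutoff $\tilde B$. If $p\neq0$ on $\Gamma(B_1)$, then (a) follows from $L_hE_h=0$ and the first claim of Lemma \ref{prop}.

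In the other case of (a) let $A=B_1^*$. In (b) let $A=\partial^\alpha(1-b_1(hD))\chi_1$, $|\alpha|\le1$, with $b_1=1$ on a sufficiently large annulus. For a bounded family $\phi_h\in L^2$ put $v=E_h^\mp A^*\phi_h$. It is bounded in $L^2_{loc}$ by \eqref{dual}. The set $W_0=WF_h(A^*\phi_h)$ meets neither $\Gamma(B)$ nor any null bicharacteristic through $\Gamma(B)$. By Lemma \ref{prop}, a point of $WF_h(v)\cap\Gamma(B)$ would lie on a bicharacteristic that stays in $WF_h(v)$ for all times. This is impossible, because $v=0$ for $\pm t\gg0$. Hence $B^*E_h^\mp A^*=O(h^\infty)$, and we take adjoints.
\end{proof}

\section{Global Regularity of $K_G$}

The two lemmas of this section give the size of $E$ at frequency $h^{-1}$. Here $B=\chi b(hD)$ is a microlocal cutoff in a chart of the form $(t,x')$, and $\chi_0\in C_c^\infty(\R)$ is a function of $t$. The kernel of $B$ is
$$\beta_z(y)=h^{-4}\chi(y)\check b((y-z)/h),$$
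so that $\|\mathcal TB\|_\HS^2=\int\|\mathcal T\beta_z\|^2dz$ for any operator $\mathcal T$.

\begin{Lemma}\label{global}
The Hilbert-Schmidt norm of $\chi_0EB$ is $O(h^{-1/2})$ from $L^2$ to $L^2$ and $O(h^{-3/2})$ from $L^2$ to $H^1$. In particular $K_G\in H^{-\frac12-\epsilon}_{loc}(M\times M)$ for every $\epsilon>0$.
\end{Lemma}

\begin{proof}
We have $\|\beta_z\|_{L^1L^{6/5}}\lesssim h^{-1/2}\ang z^{-3}$ and $\|\beta_z\|_{L^1L^2}\lesssim h^{-3/2}\ang z^{-3}$. The two bounds follow from \eqref{dual} and \eqref{energy}. A dyadic sum shows that $\chi_0E\chi\ang D^{-\frac12-\epsilon}$ is Hilbert-Schmidt, which gives the last claim.
\end{proof}

\begin{Lemma}\label{below}
Let $(y_0,\eta_0)$ be null, $\chi(y_0)b(\eta_0)\ne0$, and let $\supp b$ be sufficiently close to $\eta_0$. If $\chi_0=1$ on some open interval, then $\|\chi_0EB\|_\HS\gtrsim h^{-1/2}$ for small $h$.
\end{Lemma}

\begin{proof}
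Fix $z$ near $y_0$, and let $E_z=E_z^+-E_z^-$ be the causal propagator of the constant coefficient operator $a^{\alpha\beta}(z)\partial_\alpha\partial_\beta$. We claim that
\begin{equation}\label{blowup}
h^2\ang{E\beta_z,\beta_z}\to\chi(z)^2\ang{E_z\check b,\check b}\qquad(h\to0).
\end{equation}
By \eqref{dual} the left side is a quadratic form in $\check b$ that is bounded on $L^1L^{6/5}\cap L^1L^2$, uniformly in $h$. So we may replace $\check b$ by a function $\phi\in C_c^\infty$. The functions $u_h(y)=h^2(E^\pm\beta_z)(z+hy)$ are then bounded in $H^1_{loc}$, by \eqref{energy} and \eqref{dual}, and vanish for $\pm t\ll0$. Every weak limit solves $a^{\alpha\beta}(z)\partial_\alpha\partial_\beta u=\chi(z)\phi$ and hence equals $\chi(z)E_z^\pm\phi$. This proves \eqref{blowup}. The limit is a nonzero multiple of $\int|b(\eta)|^2\delta(p(z,\eta))\,d\eta>0$, since $\supp b$ meets only one half of the null cone.

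Let $\vartheta(t)$ increase from $0$ to $1$ within the interval where $\chi_0=1$, and put $u=E\beta_z$. Since $Lu=0$, we have $E^+[L,\vartheta]u=\vartheta u$ and $E^-[L,\vartheta]u=(\vartheta-1)u$. Thus $u=E[L,\vartheta]u$, and
$$|\ang{E\beta_z,\beta_z}|=|\ang{[L,\vartheta]u,u}|\lesssim\|\chi_0u\|_{H^1}\|\chi_0u\|_{L^2}\lesssim h^{-3/2}\|\chi_0E\beta_z\|_{L^2}.$$
Therefore $\liminf h\|\chi_0E\beta_z\|^2>0$ for all $z$ near $y_0$. Fatou's lemma concludes the proof.
\end{proof}

\section{A Hilbert-Schmidt Estimate for Products of Waves}\label{secHS}

In this section $a$ is a real symmetric matrix function on $\R^4$ with finite $C^\tau$ norm, and $\sup|a-a_0|$ is smaller than a suitable absolute constant. We put $L=\partial_\alpha a^{\alpha\beta}\partial_\beta$ and
$$X=\{u\in H^1(\R^4);\ Lu\in L^2\},\qquad \|u\|_X^2=\|u\|_{H^1}^2+\|Lu\|_{L^2}^2,\qquad \|V\|_*=\sup\ang x^5|V(x)|.$$
The Hilbert-Schmidt norm of a sesquilinear form on $X\times X$ is that of the operator representing it.

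\begin{Proposition}\label{key}
Let $b_1,b_2\in C_c^\infty(\R^4\setminus0)$. Let $\lambda=\lambda_1\ge\lambda_2=\mu\ge1$, and put $f_j=\lambda_jb_j(D/\lambda_j)u_j$. For $\kappa=0,\dots,3$ and every $\epsilon>0$, the form
$$(u_1,u_2)\mapsto\int V\,\partial_\kappa(f_2\bar f_1)\,dx$$
on $X\times X$ has Hilbert-Schmidt norm $\lesssim\lambda^{1+\gamma+\epsilon}\mu\,\|V\|_*$.
\end{Proposition}

We first record a crude bound, which also holds if $0\in\supp b_j$. Let $M_j\lesssim1$ be the norm of $u_j\mapsto f_j$ from $X$ to $L^2$. By Bernstein's inequality $\|f_2\|_{L^\infty}\lesssim\mu^2M_2\|u_2\|_X$. So $u_2\mapsto Vf_2$ has Hilbert-Schmidt norm $\lesssim\mu^2M_2\|V\|_{L^2}$, and
\begin{equation}\label{crude}
\Big\|(u_1,u_2)\mapsto\int Vf_2\bar f_1\,dx\Big\|_\HS\lesssim\mu^2M_1M_2\|V\|_{L^2}.
\end{equation}

\subsection{Reduction to Half-Wave Equations}

Let $q_1,q_2$ be symbols on $T^*\R^n$, supported in $|\xi|\lesssim\lambda$, with $|\partial_x^\alpha\partial_\xi^\beta q_i|\lesssim\lambda^{-|\beta|}$ for $|\alpha|\le1$. Their kernels are $O(\lambda^n\ang{\lambda(x-y)}^{-\infty})$, so the operators are bounded on $L^2$ by Schur's test. This uses only the bounds with $\alpha=0$. Lipschitz continuity in $x$ gains a factor $|x-y|$, which gives
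\begin{equation}\label{lip}
\|q_1(x,D)-q_1^w(x,D)\|+\|q_1(x,D)q_2(x,D)-(q_1q_2)(x,D)\|\lesssim\lambda^{-1}.
\end{equation}
For $S=b(D/\lambda)$, $b\in C_c^\infty$, we have $\partial_\alpha[a,S]=(\partial_\alpha a)S+[a,\partial_\alpha S]$. The same kernel estimate therefore gives
\begin{equation}\label{comm}
\|[L,S]u\|_{L^2}\lesssim\|u\|_{H^1},
\end{equation}
with a constant that depends on $a$ only through its Lipschitz norm.

\begin{Lemma}\label{half}
Let $b\in C_c^\infty(\R^4\setminus0)$ and $f=\lambda b(D/\lambda)u$.

{\rm(a)} If $|\xi_0^2-|\xi'|^2|\ge|\xi|^2/10$ on $\supp b$, then $\|f\|_{L^2}\lesssim\lambda^{-1}\|u\|_X$.

{\rm(b)} Suppose that $\pm\xi_0>0$ and $|\xi_0^2-|\xi'|^2|\le|\xi|^2/5$ on $\supp b$. Let $\omega(x,\xi')$ be the root of $p(x,\cdot,\xi')$ near $\pm|\xi'|$. Let $A=\omega\,\psi(\xi'/\lambda)$, where $\psi\in C_c^\infty(\R^3\setminus0)$ is real and equals $1$ on a large annulus. Then
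$$\|f\|_{L^\infty L^2}+\|(D_t-A^w)f\|_{L^2}\lesssim\|u\|_X.$$
\end{Lemma}

\begin{proof}
We have $\|f\|_{L^2}\lesssim\|u\|_X$, and \eqref{comm} gives $\|p(x,D)f\|_{L^2}\lesssim\lambda\|u\|_X$. Let $\tilde b=1$ near $\supp b$, with slightly larger support. Apply to $p(x,D)f$ the operator with symbol $\tilde b(\xi/\lambda)/p$ in case (a), and $\tilde b(\xi/\lambda)(\xi_0-\omega)/p$ in case (b). These symbols are smooth in $\xi$, Lipschitz in $x$, and of size $\lambda^{-2}$ and $\lambda^{-1}$ respectively. Now \eqref{lip} gives both $L^2$ bounds. Since $A^w$ is self-adjoint on $L^2(\R^3)$, we have $|\frac d{dt}\|f(t)\|^2|\le2\|f(t)\|\,\|(D_t-A^w)f(t)\|$. This gives the $L^\infty L^2$ bound.
\end{proof}

Assume that $b_1$ and $b_2$ are both as in (b), with any signs. Put
$$T=\lambda^{-2\gamma},\qquad N_j=(\lambda_j/T)^{1/2},\qquad\text{so that}\quad N_j^{2-\sigma}\le N_1^{2-\sigma}=T^{-2}.$$
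Let $a_j$ be the convolution of $a$ with an even non-negative mollifier at scale $N_j^{-1}$. Then $|\nabla a_j|\lesssim1$ and
\begin{equation}\label{aj}
|\partial^\alpha(a-a_j)|\lesssim T^{-2}N_j^{|\alpha|-2}\quad(|\alpha|\le1),\qquad |\partial^\alpha a_j|\lesssim T^{-2}N_j^{|\alpha|-2}\quad(|\alpha|\ge2).
\end{equation}
Define $A_j$ as in Lemma \ref{half}(b), using $a_j$, $\lambda_j$ and the sign belonging to $b_j$. Since $|a-a_j|\lesssim(\lambda_jT)^{-1}$, replacing $a$ by $a_j$ changes the operator by $O(T^{-1})$ at each time. On every time interval $I$ of length at most $T$ we obtain
\begin{equation}\label{short}
\|f_j\|_{L^\infty L^2}+T^{1/2}\|(D_t-A_j^w)f_j\|_{L^2(I\times\R^3)}\lesssim\|u_j\|_X.
\end{equation}
Let $U_j(t,t')$ be the unitary propagator of $D_t-A_j^w$. Choose a real $\psi_0\in C_c^\infty(\R^3\setminus0)$, with $\psi=1$ near its support, such that $Z_j=\psi_0(D'/\lambda_j)$ satisfies $Z_jf_j=f_j$.

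\subsection{A Dispersive Estimate}

Let $V$ be supported in a unit ball, with $|V|\le1$. Define $Q(t)=Z_1(\partial_1V)(t)Z_2$ on $L^2(\R^3)$.

\begin{Lemma}\label{disp}
There is a $c>0$ such that, for $\ell=|t_1-t_0|\le cT$ and every $\epsilon>0$,
$$\big|\ang{U_1(t_1,t_0)Q(t_0)U_2(t_0,t_1),Q(t_1)}_\HS\big|\lesssim\frac{\lambda^{2+\epsilon}\mu^3}{1+\mu\ell}.$$
\end{Lemma}

\begin{proof}
\emph{Step 1: small angles.} On the Fourier side the kernel of $Q(t)$ is a constant multiple of
$$\psi_0(\eta_1/\lambda)\,k_1\hat V(t,k)\,\psi_0(\eta_2/\mu),\qquad k=\eta_1-\eta_2.$$
Let $Q^\theta(t)$ be obtained by restricting this kernel to $|\eta_1\wedge\eta_2|\le\theta\lambda\mu$. Since $\eta_1\wedge\eta_2=k\wedge\eta_2$, for fixed $k$ the variable $\eta_2$ then lies in a cylinder of length $O(\mu)$ and radius $\theta\lambda\mu/|k|$. Hence
\begin{equation}\label{Qtheta}
\|Q^\theta(t)\|_\HS^2\lesssim\int|k|^2|\hat V(t,k)|^2\,\mu\Big(\frac{\theta\lambda\mu}{|k|}\Big)^2dk\lesssim\theta^2\lambda^2\mu^3.
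\end{equation}
We have $Q=Q^\theta$ if $\theta$ is a large constant. This proves the lemma when $\mu\ell\le\lambda^\epsilon$ or $\lambda$ is bounded. From now on let $\mu\ell>\lambda^\epsilon$, and put
$$R=\lambda^{\epsilon/4},\qquad\theta=R(\mu\ell)^{-1/2},\qquad\rho_j=(\ell/\lambda_j)^{1/2}.$$

\emph{Step 2: wave packets.} Fix $\phi$ with $\hat\phi\in C_c^\infty(\R^3)$ and $\|\phi\|_{L^2}=1$. For $z=(y,\eta)\in T^*\R^3$ let
$$\phi_{j,z}(x')=\rho_j^{-3/2}e^{i\eta\cdot x'}\phi((x'-y)/\rho_j).$$
Then $\int|\ang{f,\phi_{j,z}}|^2dz=(2\pi)^3\|f\|^2$. Thus the quantity to be estimated equals
\begin{equation}\label{mm}
(2\pi)^{-6}\iint m_0\,\overline{m_1}\,dz_1dz_2,\qquad m_i=\ang{Q(t_i)U_2(t_i,t_0)\phi_{2,z_2},\,U_1(t_i,t_0)\phi_{1,z_1}}.
\end{equation}
The factor $m_0$ vanishes unless $\eta_j/\lambda_j$ is close to $\supp\psi_0$, and it decays rapidly when $y_1$ or $y_2$ is far from the support of $V$. Up to $O(\lambda^{-\infty})$ we may thus integrate over a set whose volume is bounded by a power of $\lambda$.

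Let $(y_j(t),\eta_j(t))$ solve $\dot y=-\partial_\eta A_j$, $\dot\eta=\partial_yA_j$, with initial value $z_j$ at $t_0$. If $c$ is small, it stays in the region where $\psi(\eta/\lambda_j)=1$. After rescaling, the symbol of the evolution is $\ell A_j(t_0+\ell t,\rho_jy,\eta/\rho_j)$. By \eqref{aj} and $\lambda_j\ell\ge1$, its derivative $\partial_y^\alpha\partial_\eta^\beta$ is bounded by a constant times
$$(\lambda_j\ell)^{1-|\beta|/2}\ \ (\alpha=0),\qquad \ell(\lambda_j\ell)^{(1-|\beta|)/2}\ \ (|\alpha|=1),\qquad(\ell/T)^{1+|\alpha|/2}\ \ (|\alpha|\ge2).$$
So all derivatives of order at least two are bounded, and Lemma \ref{packet} applies. Up to $O(\lambda^{-\infty})$, the function $U_j(t_i,t_0)\phi_{j,z_j}$ is therefore concentrated within $R\rho_j\le\theta\ell$ of $y_j(t_i)$, and its Fourier transform within $R/\rho_j\le\theta\lambda_j$ of $\eta_j(t_i)$. The multiplier $Z_j$ acts at the scale $\lambda_j^{-1}\le\rho_j$, and multiplication by $\partial_1V$ is local. Hence $m_0\overline{m_1}=O(\lambda^{-\infty})$ outside the set $\mathcal Z$ of pairs $(z_1,z_2)$ with
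$$|y_1(t_i)-y_2(t_i)|\le3\theta\ell\qquad\text{for }i=0\text{ and }i=1.$$

\emph{Step 3: rays that meet twice are almost parallel.} Let $(z_1,z_2)\in\mathcal Z$ and $w=y_1-y_2$. The curve $(t,y_j(t))$ is a null geodesic of $a_j^{-1}$ parametrised by $t$. So $\dot y_j$ is bounded, and $\ddot y_j$ is a polynomial in $\dot y_j$ whose coefficients are Christoffel symbols of $a_j^{-1}$. By \eqref{aj},
$$|\ddot w|\lesssim T^{-2}|w|+|\dot w|+T^{-2}N_2^{-1},\qquad T^{-2}N_2^{-1}=\mu^{-1/2}T^{-3/2}\le\theta/\ell.$$
Let $\Theta$ be the supremum of $|\dot w|$ between $t_0$ and $t_1$. The mean of $\dot w$ has length at most $6\theta$, and $|w|\le(3\theta+\Theta)\ell$. Hence
$$\Theta\lesssim\theta+(\ell/T)^2(\theta+\Theta)+\ell\Theta,$$
and $\Theta\lesssim\theta$ if $c$ is small. The null covector with spatial part $\eta_j(t)$ is a multiple, of size $\lambda_j$, of $a_j(t,y_j)^{-1}(1,\dot y_j)$. Also $|a_1-a_2|\lesssim(\mu T)^{-1}\le\theta$. It follows that
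$$|\eta_1(t_i)\wedge\eta_2(t_i)|\lesssim\theta\lambda\mu,\qquad i=0,1.$$

\emph{Step 4.} By Step 3 and the frequency localisation in Step 2, we may replace $Q(t_i)$ by $Q^{C_0\theta}(t_i)$ in $m_i$ on $\mathcal Z$. Here $C_0$ is a large constant, and the error is $O(\lambda^{-\infty})$. Apply the Cauchy-Schwarz inequality in \eqref{mm} and extend both integrals to all $(z_1,z_2)$. Since the $U_j$ are unitary, we obtain the bound
$$\|Q^{C_0\theta}(t_0)\|_\HS\|Q^{C_0\theta}(t_1)\|_\HS+O(\lambda^{-\infty}).$$
By \eqref{Qtheta} this is $\lesssim\lambda^{2+\epsilon}\mu^3(\mu\ell)^{-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

The hypotheses are preserved by translations and by any fixed Lorentz transformation. The vector $\partial_\kappa$ is a linear combination of four fixed spacelike vectors, and each of them is mapped to a multiple of $\partial_1$ by such a transformation. So we may assume that $\kappa=1$. By a partition of unity we may also assume that $V$ is supported in a unit ball and $|V|\le1$.

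Split $b_1$ and $b_2$ into pieces as in Lemma \ref{half}. If one of the two pieces is as in (a), then $M_1M_2\lesssim\mu^{-1}$. The derivative costs a factor $\lambda$, so \eqref{crude} gives the bound $\lambda\mu$.

Let both pieces be as in (b). Divide the time range into $O(T^{-1})$ intervals $I=[t_0,t_0+cT]$. Equip $I$ with the measure $dn=\delta_{t_0}+T^{-1}dr$, whose mass is at most $2$. By Duhamel's formula and \eqref{short},
$$f_j(t)=\int_{[t_0,t]}U_j(t,r)F_j(r)\,dn(r),$$
where $u_j\mapsto F_j$ is a uniformly bounded linear map from $X$ to $L^2(I,dn;L^2(\R^3))$. The contribution of $I$ to the form is
$$-\int_I\ang{Q(t)f_2,f_1}\,dt=-\iint\ang{\mathcal M(r_1,r_2)F_2(r_2),F_1(r_1)}\,dn(r_1)\,dn(r_2),$$
where
$$\mathcal M(r_1,r_2)=\int_{t\in I,\ t\ge r_1,r_2}U_1(r_1,t)Q(t)U_2(t,r_2)\,dt.$$
Its Hilbert-Schmidt norm is $\lesssim\sup\|\mathcal M(r_1,r_2)\|_\HS$. By unitarity and Lemma \ref{disp},
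$$\|\mathcal M(r_1,r_2)\|_\HS^2\lesssim\int_I\int_I\frac{\lambda^{2+\epsilon}\mu^3}{1+\mu|t-t'|}\,dt\,dt'\lesssim\lambda^{2+2\epsilon}\mu^2T.$$
Summing over the intervals gives $\lambda^{1+\epsilon}\mu T^{-1/2}=\lambda^{1+\gamma+\epsilon}\mu$.\qed

\section{Proof of the Main Theorems}

\subsection{Proof of Theorem \ref{upper}}

We compare $E^\pm$ with the smoothed Green operators of Section \ref{smoothing}.

\begin{Lemma}\label{approx}
Let $B=\chi b(hD)$ with $0\notin\supp b$, and let $\chi_0\in C_c^\infty(M)$ be real. For every $\epsilon>0$,
$$\|\chi_0(E^\pm-E_h^\pm)B\|_\HS\lesssim h^{s_\tau-(1-\delta)(\tau+2)-\epsilon}.$$
\end{Lemma}

\begin{proof}
For $f,\phi\in L^2$ put $u=E_h^\pm Bf$ and $w=E^\mp\chi_0\phi$. Their supports intersect in a fixed compact set, and
$$\ang{\chi_0(E_h^\pm-E^\pm)Bf,\phi}=\ang{(L-L_h)u,w}.$$
The right side is a finite sum of integrals over charts, of the two types
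\begin{equation}\label{types}
\int V\,\partial_\alpha u\,\partial_\beta\bar w\,dx,\qquad\int V\,u\,\bar w\,dx.
\end{equation}
Here $V=V_0-\varphi_h*V_0$, and $V_0\in C^\tau$ is a constant multiple of $\chi_ia^{\alpha\beta}$ or $\chi_i\varrho$. We estimate their Hilbert-Schmidt norms as forms in $(f,\phi)$.

Let $\chi_1=1$ near $\supp\chi_i$. Normalise the constant factor in $a$, and use one more cutoff to extend $a$ and $a_h$ by $a_0$ from a neighbourhood of $\supp\chi_1$ to $\R^4$. We are then in the setting of Section \ref{secHS}. We may replace $w$ by $w'=\chi_1w$. By Corollary \ref{smoothprop}(b) we may also replace $u$ by $u'=b_1(hD)\chi_1u$, with $b_1\in C_c^\infty(\R^4\setminus0)$. We claim that
\begin{equation}\label{Xbounds}
\|w'\|_X\lesssim\|\phi\|,\qquad\|u'\|_{H^1}\lesssim\|f\|,\qquad\|u'\|_X\lesssim h^{\delta-1}\|f\|.
\end{equation}
The first two bounds follow from \eqref{energy}. For the third, \eqref{comm} applied to $a_h$ gives $\|\partial_\alpha a_h^{\alpha\beta}\partial_\beta u'\|\lesssim\|f\|$. By \eqref{ah}, passing from $a_h$ to $a$ costs at most a multiple of $(h^{\delta\tau-1}+1)\|u'\|_{H^1}$.

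Since $\|u'\|_{L^\infty}\lesssim h^{-1}\|f\|$ and $\|V\|_{L^2}\lesssim h^{\delta\tau}$, the second form in \eqref{types} has Hilbert-Schmidt norm $O(h^{\delta\tau-1})$. This is sufficient.

For the first form use a Littlewood-Paley decomposition $1=\sum S_\nu$, $\nu=1,2,4,\dots$. The function $u'$ has boundedly many pieces $S_\lambda u'$, all with $\lambda\sim h^{-1}$. Since $V_0\in C^\tau$ has compact support and $1-\hat\varphi$ vanishes to order $N$,
$$\|S_\nu V\|_*\lesssim v_\nu:=\nu^{-\tau}\min\{1,(h^\delta\nu)^N\}.$$
For $\nu\ge2$ we have $S_\nu V=\partial_\kappa V_\nu^\kappa$ with $V_\nu^\kappa=\partial_\kappa\Delta^{-1}S_\nu V$, and in the same way $\|V_\nu^\kappa\|_*\lesssim v_\nu/\nu$. Consider the forms
$$\int S_\nu V\ \partial_\alpha S_\lambda u'\ \overline{\partial_\beta S_\mu w'}\,dx$$
as forms in $(u',w')\in X\times X$. If $\nu,\mu\ge2$, integration by parts and Proposition \ref{key} bound the Hilbert-Schmidt norm by
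$$\max(\lambda,\mu)^{1+\gamma+\epsilon}\min(\lambda,\mu)\,v_\nu/\nu.$$
We have $\sum v_\nu/\nu\lesssim h^{\delta(\tau+1)}$, so the terms with $\mu\le8\lambda$ add up to $O(\lambda^{2+\gamma+\epsilon}h^{\delta(\tau+1)})$. For $\mu>8\lambda$ only $\nu\sim\mu$ contributes. Since $\gamma\le\frac16$, these terms add up to
$$O\Big(\lambda\sum_{\mu>8\lambda}\mu^{\gamma+\epsilon-\tau}\Big)=O(\lambda^{1+\gamma+\epsilon-\tau}).$$
If $\nu=1$, then $\mu\sim\lambda$, and if $\mu=1$, then $\nu\sim\lambda$. By \eqref{crude} these cases contribute $O(\lambda^2h^{\delta N}+\lambda^{-\tau})$. The first of the three contributions dominates. With \eqref{Xbounds} we arrive at
$$h^{\delta-1}\,h^{-2-\gamma-\epsilon}\,h^{\delta(\tau+1)}=h^{s_\tau-(1-\delta)(\tau+2)-\epsilon}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $s<s_\tau$ and $(x,\xi,y,\eta)\notin C$, $(\xi,\eta)\ne0$. The sets $C$ and $WF'^s(K_G)$ are invariant under $(x,\xi,y,\eta)\mapsto(y,-\eta,x,-\xi)$, so we may assume that $\eta\ne0$. Either $(x,\xi)\ne(y,\eta)$, or the two coincide and $p(x,\xi)\ne0$. Since $C$ is closed, there are microlocal cutoffs $B_1$ and $B$, elliptic at $(x,\xi)$ and $(y,\eta)$, that satisfy the hypotheses of Corollary \ref{smoothprop}(a). Choose $\delta$ close to $1$ and $\epsilon$ small. Then Lemma \ref{approx} gives
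$$\|B_1^*EB\|_\HS\le\|B_1^*E_hB\|_\HS+\|B_1^*(E-E_h)B\|_\HS\lesssim h^{s'}$$
for some $s'>s$. By Lemma \ref{criterion}(a), $(x,\xi,y,\eta)\notin WF'^s(K_G)$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

The first assertion is contained in Lemma \ref{global}. Fix a null covector $(y_0,\eta_0)$ and $t_1\in\R$. Take $B$ and $\chi_0$ as in Lemma \ref{below}, supported near $(y_0,\eta_0)$ and $t_1$. Write $\chi_0$ as a finite sum of functions $\chi_{0,i}$ supported in charts. Let $b_0\in C_c^\infty$ equal $1$ near $0$. By the $H^1$ bound in Lemma \ref{global},
$$\|(1-b_0(hD/R))\chi_{0,i}EB\|_\HS\lesssim R^{-1}h^{-1/2}.$$
For large $R$, Lemma \ref{below} thus gives $\sum_i\|b_0(hD/R)\chi_{0,i}EB\|_\HS^2\gtrsim h^{-1}$. This is not integrable at $h=0$. By Lemma \ref{criterion}(b), $WF'^{-\frac12}(K_G)$ contains a point $(x,\xi,y,\eta)$ with $t(x)\in\supp\chi_0$ and $(y,\eta)\in\Gamma(B)$.

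Since $-\frac12<s_\tau$, this point lies in $C$ by Theorem \ref{upper}. In particular $\xi$ stays bounded as we shrink the supports. Passing to a convergent subsequence, we obtain a point $(x,\xi,y_0,\eta_0)\in C\cap WF'^{-\frac12}(K_G)$ with $t(x)=t_1$.

If only one null bicharacteristic passes through $(y_0,\eta_0)$, then $(x,\xi)$ is its point at time $t_1$. As $t_1$ was arbitrary, for $-\frac12\le s<s_\tau$ we get
$$C\subset WF'^{-\frac12}(K_G)\subset WF'^s(K_G)\subset C.\eqno\qed$$

\section{Optimality}

We prove Theorem \ref{sharp} by two examples, one for each branch of $s_\tau$.

\subsection{The Case $\tau\ge2$: Particle Creation}

Let $M=\R\times\mathbb T^3$ and $g=R(t)^2(dt^2-|dx'|^2)$. Then
$$L=R\,(\partial_t^2-\Delta+q)\,R,\qquad q=m^2R^2-R''/R.$$
Choose $0<\ell\le\frac12$ so small that, for every continuous $q$ with $|q|\le1$, the equation $R''=m^2R^3-qR$ with $R(0)=1$, $R'(0)=0$ has a positive solution on $[-4\ell,4\ell]$. Let $0\ne\chi\in C_c^\infty((-\ell,\ell))$, $0\le\chi\le1$, and put
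$$q(t)=\sum_{j\ge1}c_j\lambda_j^{2-\tau}\chi(t)\cos(2\lambda_jt).$$
Here $c_j=2^{-j}$ if $\tau$ is an integer and $c_j=1$ otherwise. We take $\lambda_1$ large and choose $\lambda_{j+1}\ge\lambda_j^2$ inductively below. Then $q\in C^{\tau-2}$ and $|q|\le1$. So $R\in C^\tau$, and $R$ is smooth for $|t|>\ell$. Extend $R$ from $[-3\ell,3\ell]$ to a positive function on $\R$ that is smooth for $|t|>\ell$.

For $k\ge1$ let $v$ solve $v''+(k^2+q)v=0$ with $v=e^{ikt}$ for $t<-\ell$. For $t>\ell$ write $v=\alpha(k)e^{ikt}+r(k)e^{-ikt}$. The coefficients $\alpha$ and $r$ are bounded. We claim that the $\lambda_j$ can be chosen so that, for large $j$,
\begin{equation}\label{refl}
|r(k)|\gtrsim c_j\lambda_j^{1-\tau}\qquad\text{if }|k-\lambda_j|\le1.
\end{equation}
Let $q_0$ be the sum of the first $j-1$ terms of $q$, and let $r_0$ be its reflection coefficient. Since $q_0\in C_c^\infty$, the WKB expansion gives $r_0(k)=O(k^{-\infty})$. Choose $\lambda_j$ so large that $|r_0(k)|\le c_jk^{-\tau}$ for $k\ge\lambda_j-1$. Let $\tilde v$ be the solution for $q_0$ that equals $e^{ikt}$ for $t>\ell$. Both $v$ and $\tilde v$ are $e^{ikt}+O(k^{-1})$ on $[-\ell,\ell]$. Integrating the derivative of their Wronskian, we find
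$$2ik(r-r_0)=\int(q-q_0)v\tilde v\,dt=\tfrac12c_j\lambda_j^{2-\tau}\Big(\int\chi(t)e^{2i(k-\lambda_j)t}dt+O(\lambda_j^{-1})\Big).$$
The last integral has real part at least $\cos(1)\int\chi$. This proves \eqref{refl}.

For $x=(t,x')$ and $y=(t',y')$ with $\ell<t<3\ell$ and $-3\ell<t'<-\ell$, we have, up to a smooth function,
$$R(t)R(t')K_G=(2\pi)^{-3}\sum_{n\in\mathbb Z^3\setminus0}\frac{e^{in\cdot(x'-y')}}{|n|}\,\mathrm{Im}\Big(\alpha(|n|)e^{i|n|(t-t')}+r(|n|)e^{-i|n|(t+t')}\Big).$$
Multiply by non-negative bump functions of $t$ and $t'$ and take the Fourier transform. At the spatial frequency $(n,-n)$, and at time frequencies within a small fixed distance of $(-|n|,-|n|)$, its modulus is at least $c|r(|n|)|/|n|-O(|n|^{-\infty})$. On the set $C'=\{(x,\xi,y,-\eta);(x,\xi,y,\eta)\in C\}$ the two time frequencies have opposite signs. So $WF'^s(K_G)\subset C$ implies
$$\sum_n|n|^{2s-2}|r(|n|)|^2<\infty.$$
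The shell $||n|-\lambda_j|\le1$ contains $\gtrsim\lambda_j^2$ lattice points. By \eqref{refl} it follows that $\sum c_j^2\lambda_j^{2(s+1-\tau)}<\infty$. This is false for $s>\tau-1$. If $\tau$ is not an integer, it is also false for $s=\tau-1$.

\subsection{The Case $1\le\tau<2$: Waveguides}

On $\R^4$ use the coordinates $u=(t+x_1)/\sqrt2$, $v=(t-x_1)/\sqrt2$, $y=(x_2,x_3)$. Let
$$g=2\,du\,dv-F(v,y)\,du^2-|dy|^2,\qquad\text{so that}\qquad L=2\partial_u\partial_v+\partial_vF\partial_v-\Delta_y+m^2.$$
For each integer $j\ge j_0$ put
$$\lambda=2^j,\qquad r=j^2\lambda^{-\frac2{2+\tau}},\qquad\Omega=(r^{\tau-2}/j)^{1/2},\qquad\Lambda=\lambda^{2-\tau}/j.$$
If $j_0$ is large, then $1\le\Omega\le\lambda^{\frac{2-\tau}{2+\tau}}=o(\Lambda)$ and $\lambda\Omega r^2\ge j^{5/2}$. In the rectangle $(\frac1{j+1},\frac1j)\times(0,1)$ choose $n_j\gtrsim j^{-6}\lambda^{\frac4{2+\tau}}$ disjoint discs of radius $r$, with centres $c$. Let $\chi\ge0$ be smooth, supported in the open unit disc, and equal to $1$ for $|y|\le\frac12$. Define
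$$F=\sum_{j\ge j_0}\sum_c\chi\Big(\frac{y-c}r\Big)\Big(\frac{\cos(\lambda v)}{j\lambda^\tau}-\Omega^2|y-c|^2\Big).$$
The terms have disjoint supports and $C^\tau$ norms $O(1/j)$. Hence $F\in C^\tau$ and $\|F\|_{C^\tau}\lesssim1/j_0$. For large $j_0$ the metric is globally hyperbolic.

\emph{Guided waves.} Fix $j$ and $c$, and a real $0\ne\zeta\in C_c^\infty(\R)$. For integers $k\in[\lambda,3\lambda]$ put
$$\phi_k=\zeta(v)e^{ikv+i\Omega u}w_k(y),\qquad w_k(y)=(k\Omega)^{1/2}\chi\Big(\frac{2(y-c)}r\Big)e^{-k\Omega|y-c|^2/2}.$$
Then $\int w_kw_{k'}\,dy\sim1$. The Gaussian is the ground state of $-\Delta_y+k^2\Omega^2|y-c|^2$, with eigenvalue $2k\Omega$. Cutting it off causes an error $O(\lambda^{-\infty})$, because $\lambda\Omega r^2\ge j^{5/2}$. Therefore
\begin{equation}\label{Lphi}
L\phi_k=\frac1{j\lambda^\tau}\,\partial_v\big(\cos(\lambda v)\partial_v\phi_k\big)+e^{ikv}\mathcal R_k,
\end{equation}
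where $\mathcal R_k$ collects this error, the mass term, and the other terms in which a derivative falls on $\zeta$. Both $\mathcal R_k$ and $\partial_v\mathcal R_k$ are $O(\Omega)$ in $L^2(dv\,dy)$.

\emph{The transition $k\to k+\lambda$.} Let $\vartheta_1,\vartheta_2\in C_c^\infty(\R)$ be real, with $0\ne\vartheta_1\ge0$ and $\vartheta_2=1$ near $\supp\vartheta_1$. For integers $k\in[\lambda,1.1\lambda]$ put $k_1=k+\lambda$, $k_2=k$ and $\Phi_i=\vartheta_i(u)\phi_{k_i}$. Then
$$L\Phi_i=f_i+e_i,\qquad f_i=2\vartheta_i'(u)\partial_v\phi_{k_i},\qquad e_i=\vartheta_i(u)L\phi_{k_i}.$$
The $\Phi_i$ have compact support, so $E^\pm L\Phi_i=\Phi_i$. It follows that
$$\ang{E^+f_2,f_1}=\ang{\Phi_2,f_1}-\ang{e_2,\Phi_1}+\ang{E^+e_2,e_1}.$$
The first term vanishes, since $\int\vartheta_1'\,du=0$. By \eqref{Lphi} the second has modulus
$$\frac1{j\lambda^\tau}\Big|\int\vartheta_1\cos(\lambda v)\,\partial_v\phi_k\,\overline{\partial_v\phi_{k+\lambda}}\,\Big|+O(\Omega)\gtrsim\Lambda.$$
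Moreover \eqref{Lphi} gives $\|e_1\|_{L^2}\lesssim\Lambda$ and $\|e_2\|_{H^{-1}}\lesssim\Lambda/\lambda$. By \eqref{dual} the third term is $O(\Lambda^2/\lambda)=O(\Lambda/j)$. Thus, for large $j$ and all $k$ and $c$,
\begin{equation}\label{amp}
|\ang{E^+f_2,f_1}|\gtrsim\Lambda.
\end{equation}

\emph{Counting.} Let $h=\lambda^{-1}$ and $B_i=\chi_ib_i(hD)$. We take $\chi_1,\chi_2$ with disjoint supports and $\chi_i=1$ near the supports of all the $f_i$. We take $b_1$ and $b_2$ supported close to the segments $[2,2.1]\,dv$ and $[1,1.1]\,dv$ respectively, and equal to $1$ near them. The amplitudes of the $f_i$ vary at frequencies $O(\lambda^{2/3})$, so $B_if_i=f_i+O(\lambda^{-\infty})$ in $L^2$.

If $j_0$ is large, then $|\xi|\le1.1|\eta|$ on $C$ over $\supp\chi_1\times\supp\chi_2$, because $\nabla F$ is small. Hence $\Gamma(B_1)\times\Gamma(B_2)$ does not meet $C$. Near any point off the diagonal, the kernel of $E^+$ is either $K_G$ or $0$. So if $WF'^s(K_G)\subset C$, Lemma \ref{criterion}(b) gives $\|B_1^*E^+B_2\|_\HS\lesssim\lambda^{-s}$.

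The functions $f_i$ belonging to different centres have disjoint supports. For one centre and two values $k,k'$, their scalar product is $O(\lambda^2\ang{k-k'}^{-2})$. Each of the two families therefore has a Gram matrix of norm $O(\lambda^2)$. With \eqref{amp} we obtain
$$\lambda n_j\Lambda^2\lesssim\sum_{k,c}|\ang{B_1^*E^+B_2f_2,f_1}|^2\lesssim\lambda^4\|B_1^*E^+B_2\|_\HS^2\lesssim\lambda^{4-2s}.$$
The left side is $\gtrsim j^{-8}\lambda^{5-2\tau+\frac4{2+\tau}}$. Letting $j\to\infty$ gives $s\le\tau-\frac12-\frac2{2+\tau}=s_\tau$. This completes the proof of Theorem \ref{sharp}.\qed

\section{Appendix}

\subsection{Evolution of Wave Packets}

The following lemma is known, see \cite{KT,MMT}; we include its short proof. For $z=(y,\eta)$ let $\pi(z)=e^{i(\eta\cdot x-y\cdot D)}$ be the phase space translation on $L^2(\R^3)$.

\begin{Lemma}\label{packet}
Let $A(t,y,\eta)$, $|t|\le1$, be real, continuous in $t$, and bounded together with all its derivatives in $(y,\eta)$. Suppose that $|\partial_{y,\eta}^\alpha A|\le C_\alpha$ for $|\alpha|\ge2$. Let $U$ be the propagator of $D_t-A^w$, and let $z(t)$ solve $\dot y=-\partial_\eta A$, $\dot\eta=\partial_yA$. Then, for $\phi\in\mathcal S(\R^3)$, the functions
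$$\phi_t=\pi(z(t))^{-1}U(t,0)\pi(z(0))\phi$$
lie in a bounded subset of $\mathcal S(\R^3)$ that depends only on $\phi$ and the $C_\alpha$.
\end{Lemma}

\begin{proof}
Let $r(t,\cdot)$ be $A(t,z(t)+\cdot)$ minus its first order Taylor polynomial at $0$. By Hamilton's equations, $D_t\phi_t=(r^w+c(t))\phi_t$ with a real function $c$. Derivatives of $r$ of order at least two are bounded. Its first derivatives are linear combinations of $y$ and $\eta$ whose coefficients are bounded together with all their derivatives. By the Calder\'on-Vaillancourt theorem, every monomial $Y$ of degree $k$ in $x$ and $D$ therefore satisfies
$$\|[Y,r^w]\phi_t\|\lesssim\sum_{|\alpha|+|\beta|\le k}\|x^\alpha D^\beta\phi_t\|,$$
with a constant depending only on $k$ and the $C_\alpha$. Since $r^w+c$ is symmetric, Gronwall's inequality bounds this sum for $|t|\le1$.
\end{proof}

\end{document}
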